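# Trading poles for derivatives: a short proof of Caro's holonomicity theorem on curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caro proved that Berthelot's conjecture on the stability of holonomicity holds on curves without Frobenius structure, under two non-Liouville conditions. His proof rests on the algebraization theorem of Christol and Mebkhout. We give a local proof that needs no algebraic or logarithmic model. Its core is the open mapping theorem, a telescoping sum and a contraction. The proof also shows that projectivity and the second non-Liouville condition are unnecessary.

## 1. Introduction

Let $\mathcal V$ be a complete discrete valuation ring of mixed characteristic $(0,p)$ with perfect residue field. Let $K$ be its fraction field, with $|p|=1/p$. Let $\mathfrak X$ be a smooth formal curve over $\mathcal V$, and $T$ a finite set of closed points. Write
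$$\mathcal D=\mathcal D^\dagger_{\mathfrak X,\mathbb Q},\qquad \mathcal D({}^\dagger T)=\mathcal D^\dagger_{\mathfrak X}({}^\dagger T)_{\mathbb Q}.$$
A $\mathcal D$-module $\mathcal F$ is *holonomic* if it is coherent and $\mathcal Ext^q_{\mathcal D}(\mathcal F,\mathcal D)=0$ for $q\ne1$.

We regard an isocrystal overconvergent along $T$ as a $\mathcal D({}^\dagger T)$-module, via specialization. At a rational point $x\in T$ it defines a solvable differential module $(\mathcal M,\partial)$ over the Robba ring $\mathcal R$, which we call its *Robba module*. Put $H^1(\mathcal M)=\mathcal M/\partial\mathcal M$. The Christol–Mebkhout condition **(NL)** says that the exponents of the slope-zero part of $\mathcal M$, and their differences, are non-Liouville.

**Theorem 1.** *Let $\mathcal G\in D^b_{\rm coh}(\mathcal D({}^\dagger T))$. Suppose that, after a finite extension of $K$, the points of $T$ are rational and:*

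1. *on some dense open $\mathfrak U\supset T$, every $\mathcal H^q\mathcal G$ is an isocrystal overconvergent along $T$;*
2. *the Robba modules of these isocrystals at the points of $T$ satisfy (NL), or more generally have finite-dimensional $H^1$.*

*Then $\mathcal G\in D^b_{\rm hol}(\mathcal D)$, that is, every $\mathcal H^q\mathcal G$ is holonomic.*

The substance of Theorem 1 is the following local statement.

**Theorem 2.** *Let $\mathcal E$ be an isocrystal overconvergent along $T$, with Robba module $\mathcal M$ at a rational point $x\in T$. If $\dim_K H^1(\mathcal M)<\infty$, then $\mathcal E$ is $\mathcal D$-coherent near $x$.*

### Previous results

With a Frobenius structure, holonomicity on curves was proved by Caro [C2] and by Noot-Huyghe and Trihan [NT], using semistable reduction. Caro and Tsuzuki [CT] treat all dimensions. They also treat isocrystals without Frobenius structure that have a logarithmic extension with suitable non-Liouville exponents.

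For general isocrystals on curves, the best result I know is Caro's [C3, Théorème 4.5], and his is the only proof of it that I know. It assumes that the curve is projective. It also assumes the following condition (NL-NL), after a finite extension of $K$: for some divisor $Z\supset T$, every $\mathcal H^q\mathcal G({}^\dagger Z)$ is an overconvergent isocrystal, and at every point of $Z$ both $\mathcal M$ and $\operatorname{End}(\mathcal M^{>0})$ satisfy (NL). Here $\mathcal M^{>0}$ is the part of positive slopes.

Theorem 1 contains Caro's theorem. Take $\mathfrak U=\mathfrak X\setminus(Z\setminus T)$, on which $\mathcal G({}^\dagger Z)=\mathcal G$.

### What is new

The connection matrix may have an essential singularity at $x$, so it gives no evident presentation over $\mathcal D$. Caro first makes the connection algebraic, by the algebraization theorem of [CM4]. He then uses:

- the stability of holonomicity in characteristic zero;
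- Noot-Huyghe's comparison theorems for weak formal schemes;
- the global finiteness theorem of [CM4];
- direct images, local cohomology and relative duality for arithmetic $\mathcal D$-modules.

We use neither algebraization nor any item on this list. Working in an arbitrary basis, we write a pole of order $j$ as a sum of derivatives, of order $O(j)$, of sections on one fixed affinoid (Lemma 4). This identity exhibits $\mathcal E$ as a direct summand of a coherent module.

The statement also improves. The curve need not be projective, no condition on exponents is needed outside $T$, and the condition on $\operatorname{End}(\mathcal M^{>0})$ disappears. For example, let $\gamma^{p-1}=-p$ and let $\alpha\in\mathbb Z_p$ be a Liouville number. The isocrystal $e^{\gamma(t+1/t)}\otimes(1\oplus t^\alpha)$ on $\mathbb G_m\subset\mathbb P^1$ has pure slope $1$ at $0$ and at $\infty$. So Theorem 1 applies to it, although (NL-NL) fails.

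The tools have classical sources. The finiteness hypothesis in Theorem 2 goes back to Crew's notion of strictness [Cr]. The Baire argument in Lemma 3 is that of Grothendieck's factorization theorem. The identity in Lemma 4 is a form of Cauchy's formula for repeated integration. The contraction in §4 is modelled on the finiteness arguments of Cartan–Serre and Kiehl [Ki].

### Results used

Theorem 2 uses only (F1) and (F2) below, which belong to the construction of the theory. In both, $\mathfrak X=\operatorname{Spf}\mathcal A$ is affine with an étale coordinate $t$. We give $A=\mathcal A\otimes K$ the norm with unit ball $\mathcal A$, and write $\partial^{[k]}=\partial^k/k!$.

**(F1)** [B1, §§2.4, 3, 4.1, 4.3] The ring $\Gamma(\mathfrak X,\mathcal D)$ is the increasing union of the noetherian Banach algebras
$$D_\ell=\Big\{P=\sum_k f_k\,\lfloor k/p^\ell\rfloor!\;\partial^{[k]}\ :\ f_k\in A,\ f_k\to0\Big\},\qquad \|P\|_{(\ell)}=\max_k|f_k|.$$
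In particular $\|\partial^{[k]}\|_{(\ell)}\le p^{k/p^\ell}$. Finitely generated $D_\ell$-modules are finitely presented, and are Banach modules for the quotient norm. The sheaves $\mathcal D$ and $\mathcal D({}^\dagger T)$ are coherent, and their coherent modules satisfy Theorems A and B on affines.

**(F2)** [B1, §4.4] Let $\mathcal E$ be an isocrystal overconvergent along $t=0$. Let $M_r$ be the Banach space of its sections on the affinoid $\{|t|\ge r\}\subset\mathfrak X_K$. Then $\Gamma(\mathfrak X,\mathcal E)=\varinjlim_{r\to1}M_r$. For each $\ell$, the connection extends to a continuous action of $D_\ell$ on $M_r$ once $r$ is close enough to $1$. These actions define the $\mathcal D$-module structure.

The passage to Theorem 1 uses two more items.

**(F3)** A coherent $\mathcal D$-module locally has a finite resolution by finitely generated projective modules [B2, §4.4]. A coherent right module supported at a closed point with parameter $t$ is a finite sum of copies of $\mathcal D/t\mathcal D$ (Berthelot–Kashiwara, [B3, 5.3.3]). Convergent isocrystals are holonomic [C1].

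**(F4)** [CM2, CM3; see also Ke, §§12.6, 13.6] A solvable differential module over $\mathcal R$ splits functorially as $\mathcal M^0\oplus\mathcal M^{>0}$, its parts of slope zero and of positive slopes. Under (NL), $\mathcal M^0$ is a successive extension of modules $t^\alpha\mathcal R$ with $\alpha\in\mathbb Z_p$ non-Liouville, meaning that $|\alpha+j|^{1/|j|}\to1$ as $j\to\pm\infty$.

Item (F4) is the structure theory in terms of which (NL) is formulated. Caro's proof also depends on (F1)–(F4).

## 2. Local notation

In §§2–4 we prove Theorem 2. All radii are taken in $p^{\mathbb Q}\cap(0,1)$.

Shrink $\mathfrak X$ so that it is connected and affine, $T=\{x\}$, and there is a coordinate $t$ with $\mathcal A=\mathcal V\oplus t\mathcal A$. The isocrystal is a vector bundle with connection on some affinoid $\{|t|\ge a\}$. Choose sections $e_1,\dots,e_n$ that form a basis away from finitely many points. Remove those points by increasing $a$ and shrinking $\mathfrak X$ around $x$.

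Let $r\ge a$. Since $\mathcal A=\mathcal V\oplus t\mathcal A$, the elements of $M_r$ are uniquely of the form
$$m=m^++m^-,\qquad m^+\in\bigoplus_iAe_i,\qquad m^-=\sum_{i}\sum_{j\ge1}\xi_{ij}\,t^{-j}e_i,$$
with $\xi_{ij}\in K$ and $|\xi_{ij}|r^{-j}\to0$. The topology of $M_r$ is given by the norm
$$|m|_r=\max\Big(|m^+|,\ \max_{i,j}|\xi_{ij}|r^{-j}\Big).$$
Define $|m|_1$ by the same formula with $r=1$. The operator $\partial$ is bounded on $M_r$. For $r\le s$, the space $M_r$ is dense in $M_s$ and $|m|_s\le|m|_r$. Shifting coefficients gives
$$|t^\nu m|_r\le\max\big(|m|_1,\ r^\nu|m|_r\big)\le|m|_r\qquad(\nu\ge0).\tag{1}$$

Let $\mathcal M_r$ be the space of sections on the annulus $r\le|t|<1$ in the residue disc of $x$. It is a Fréchet space for the Gauss norms $\|\cdot\|_\rho$, $r\le\rho<1$, taken in the basis $(e_i)$. The operator $\partial$ is bounded for each of these norms, and $\mathcal M=\bigcup_r\mathcal M_r$.

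Laurent expansion is a continuous map $M_r\to\mathcal M_r$ that preserves polar parts. Conversely, write $u\in\mathcal M_r$ as $u^++u^-$, its power series part plus its polar part. Then
$$u^-\in M_r,\qquad |u^-|_r\le\|u\|_r,\qquad \|u^+\|_r\le\|u\|_\rho\quad(r\le\rho<1).\tag{2}$$

Call a real sequence $(s_j)_{j\ge1}$ *subexponential* if $s_j=O(r^{-j})$ for every $r<1$. In that case $\max_{\nu\le j}|s_\nu|$ is also subexponential.

## 3. Trading poles for derivatives

We first integrate each pole once, up to a controlled error. This is the only use of the hypothesis on $H^1(\mathcal M)$.

**Lemma 3.** *After increasing $a$, there is a radius $b\ge a$ such that, for each basis vector $e$ and each $j\ge1$,*
$$t^{-j}e=\partial v_j+y_j\qquad\text{with } v_j,y_j\in M_b,$$
*where $|v_j|_b=O(a^{-j})$, and where $|v_j|_1$ and $|y_j|_b$ are subexponential.*

*Proof.* Put $M=\bigcup_r M_r$. Choose a finite-dimensional subspace $S\subset M$ that maps isomorphically onto the image of $M$ in $H^1(\mathcal M)$. Increase $a$ so that $S\subset M_a$.

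The kernel of $\partial$ on $\mathcal M$ has dimension at most $n$. It therefore has a complement $W$ defined by the vanishing of finitely many Laurent coefficients. Every $m\in M$ can be written uniquely in $\mathcal M$ as
$$m=\pi(m)+\partial I(m),\qquad \pi(m)\in S,\quad I(m)\in W.$$

We claim that for each $r\ge a$ there is $r'\ge r$ such that $(\pi,I)$ maps $M_r$ continuously into $S\times\mathcal M_{r'}$. For $s\ge r$, consider the Fréchet space
$$\Gamma_s=\{(m,z,u)\in M_r\times S\times(W\cap\mathcal M_s)\ :\ m=z+\partial u\}.$$
The projections $\Gamma_s\to M_r$ are injective, and their countably many images cover $M_r$. By Baire's theorem one image is not meagre. By Banach's open mapping theorem that projection is a topological isomorphism. This proves the claim.

Let $b=a'$ be the radius attached to $r=a$, and put
$$u_j=I(t^{-j}e)\in\mathcal M_b,\qquad v_j=u_j^-,\qquad y_j=t^{-j}e-\partial v_j.$$
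Then $v_j,y_j\in M_b$ and $|v_j|_b\le\|u_j\|_b=O(a^{-j})$.

Now fix any $r\ge b$. By the claim, $\|u_j\|_{r'}$ and the norm of $\pi(t^{-j}e)$ are $O(r^{-j})$. Hence
$$|v_j|_1\le|v_j|_{r'}=O(r^{-j}),\qquad |y_j^+|\le|y_j|_{r'}=O(r^{-j}).$$
In $\mathcal M_b$ we have $y_j=\pi(t^{-j}e)+\partial u_j^+$, and $\|u_j^+\|_b\le\|u_j\|_{r'}$ by (2). So $|y_j^-|_b\le\|y_j\|_b=O(r^{-j})$ as well. ∎

The radius $b$ is fixed from now on. Although $|t^{-j}e_i|_b=b^{-j}$ grows exponentially, derivatives can absorb this growth.

**Lemma 4.** *There is an integer $c\ge1$ such that, for all $i$ and all $j\ge1$,*
$$t^{-j}e_i=\sum_{k=0}^{cj}\partial^{[k]}w_{ijk}\qquad\text{with } w_{ijk}\in M_b,\tag{3}$$
*where $\max_{i,k}|w_{ijk}|_b$ is subexponential in $j$.*

*Proof.* Let $e=e_i$. For $\nu\le0$ put $v_\nu=0$ and $y_\nu=t^{-\nu}e$. Then $t^{-\nu}e=\partial v_\nu+y_\nu$ for all $\nu\in\mathbb Z$. Fix $j\ge1$ and set
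$$V_k=\sum_{\nu=0}^k(-1)^\nu\binom k\nu t^{k-\nu}v_{j-\nu},\qquad 
Y_k=\sum_{\nu=0}^k(-1)^\nu\binom k\nu t^{k-\nu}y_{j-\nu}.$$
For $k\ge1$ we have $(k-\nu)\binom k\nu=k\binom{k-1}\nu$ and $\sum_\nu(-1)^\nu\binom k\nu=0$. The Leibniz rule therefore gives
$$Y_0=t^{-j}e-\partial V_0,\qquad Y_k=kV_{k-1}-\partial V_k\quad(k\ge1).$$
Apply $\partial^{[k]}$ and sum over $0\le k\le q$. Since $k\,\partial^{[k]}=\partial^{[k-1]}\partial$, the sum telescopes:
$$t^{-j}e=\sum_{k=0}^{q}\partial^{[k]}Y_k+\partial^{[q]}\partial V_q.$$

Choose $c$ with $b^{c-1}\le a$, and take $q=cj$. By (1),
$$|Y_k|_b\le\max_{1\le\nu\le j}\max\big(1,|y_\nu|_b\big),\qquad 
|V_q|_b\le\max_{1\le\nu\le j}\max\big(|v_\nu|_1,\ b^{q-j}|v_\nu|_b\big).$$
Since $b^{q-j}\le a^j$, Lemma 3 shows that both bounds are subexponential in $j$. Take $w_{ijk}=Y_k$ for $k<q$, and $w_{ijq}=Y_q+\partial V_q$. ∎

Put
$$\lambda_\ell(j)=\max_{i,\ k\le cj}\ \|\partial^{[k]}\|_{(\ell)}\,|w_{ijk}|_b .$$
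By (F1), this is at most $p^{cj/p^\ell}$ times a subexponential sequence. Thus:
$$\text{for each } r<1,\text{ we have }\lambda_\ell(j)=O(r^{-j})\text{ for all sufficiently large }\ell.\tag{4}$$

## 4. Proof of Theorem 2

We use (3) twice, first to construct a coherent module and then to split $\mathcal E$ off from it.

Banach $D_\ell$-modules will be normed so that $|Pz|\le\|P\|_{(\ell)}|z|$. Quotient norms have this property. In general it holds for the equivalent norm $\sup_{P\neq0}|Pz|/\|P\|_{(\ell)}$.

### Step 1. The space $M_b$ lies in a finitely generated module

By (4), applied with some $r>b$, we can choose $\ell_0$ and $h$ such that
$$\lambda_{\ell_0}(j)\le\tfrac12\,b^{-j}\qquad(j>h).\tag{5}$$
By (F2), choose $s\ge b$ such that $M_s$ is a Banach $D_{\ell_0}$-module. Put
$$L=\bigoplus_iA\,t^{-h}e_i\subset M_b,\qquad N=\sum_iD_{\ell_0}\cdot t^{-h}e_i\subset M_s.$$
Give $N$ the quotient norm from $D_{\ell_0}^n$. The inclusions $L\subset N\subset M_s$ are bounded. We claim that **$M_b\subset N$, with bounded inclusion**.

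Let $B$ be either $N$ or $M_s$. Consider the complete metric space of bounded $K$-linear maps $f:M_b\to B$ that extend the inclusion of $L$. The space $M_b$ is the completed orthogonal sum of $L$ and the lines $Kt^{-j}e_i$ with $j>h$. So giving such an $f$ amounts to giving values $f(t^{-j}e_i)$ of norm $O(b^{-j})$ for $j>h$. Define $\Phi f$ by
$$(\Phi f)(t^{-j}e_i)=\sum_{k}\partial^{[k]}f(w_{ijk})\qquad(j>h).$$
By (5), $\Phi$ is well defined and $\|\Phi f-\Phi g\|\le\frac12\|f-g\|$. Hence $\Phi$ has a unique fixed point.

For $B=M_s$, that fixed point is the inclusion $M_b\subset M_s$, by (3). The fixed point for $B=N$, followed by $N\subset M_s$, is also a fixed point for $B=M_s$. So the inclusion $M_b\subset M_s$ factors through a bounded map to $N$, as claimed.

### Step 2. The isocrystal is a direct summand of a coherent module

By (F1), $N$ is finitely presented. So $\mathcal F=\mathcal D\otimes_{D_{\ell_0}}N$ is a coherent $\mathcal D$-module. We construct a section of the map
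$$\mu:\mathcal F\to\mathcal E,\qquad P\otimes z\mapsto Pz.$$

For $\ell\ge\ell_0$, let $N_\ell$ be the Banach module $D_\ell\otimes_{D_{\ell_0}}N$. By Step 1, the formula $\sigma(m)=1\otimes m$ defines a bounded map $\sigma:M_b\to N_\ell$ that commutes with $A$ and $\partial$. Applying $\sigma$ to the finite sum (3) gives
$$|\sigma(t^{-j}e_i)|\le\|\sigma\|\,\lambda_\ell(j).$$
Given $r\ge b$, the right side is $O(r^{-j})$ for large $\ell$, by (4). Thus $\sigma$ is bounded for the norm $|\cdot|_r$. It extends to a bounded $A$-linear map
$$\sigma:M_r\to N_\ell\qquad(\ell\text{ large, depending on }r).$$

It remains to check, by continuity, that these maps give a $\mathcal D$-linear section of $\mu$ on the level of sheaves. Let $\mathfrak X'\subset\mathfrak X$ be an affine open, and mark the corresponding objects with a prime:
$$M'_r=A'\,\widehat\otimes_A\,M_r,\qquad N'_\ell=D'_\ell\otimes_{D_{\ell_0}}N.$$
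Then $\sigma$ extends to a bounded $A'$-linear map $M'_r\to N'_\ell$. On the dense subspace $A'\cdot M_b$ it is given by $fm\mapsto f\otimes m$. So these maps commute with $\partial$, and they are compatible with changes of $r$, $\ell$ and $\mathfrak X'$. They define a morphism of sheaves $\sigma:\mathcal E\to\mathcal F$.

*The map $\sigma$ is $\mathcal D$-linear.* Given $\ell_1$, take $r$ so close to $1$ that $D'_{\ell_1}$ acts continuously on $M'_r$. Then take $\ell\ge\ell_1$ large. The continuous map $\sigma:M'_r\to N'_\ell$ commutes with operators of finite order. These are dense in $D'_{\ell_1}$, so $\sigma$ commutes with $D'_{\ell_1}$.

*The map $\sigma$ is a section of $\mu$.* By (F2), $\mu$ maps $N'_\ell$ continuously into $M'_\rho$ for some $\rho\ge r$. The composite $\mu\sigma:M'_r\to M'_\rho$ is the natural map on $A'\cdot M_b$, and hence everywhere.

So $\mathcal E$ is a direct summand of $\mathcal F$, and is therefore coherent. ∎

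## 5. Proof of Theorem 1

We need two standard observations. The first is due to Christol and Mebkhout.

**Lemma 5.** *If $\mathcal M$ is solvable and satisfies (NL), then $\dim_KH^1(\mathcal M)<\infty$.*

*Proof.* We use (F4). A class in $H^1(\mathcal M^{>0})$ is an extension of $\mathcal R$ by $\mathcal M^{>0}$. The extension is solvable, and its slope-zero part splits it. So $H^1(\mathcal M^{>0})=0$.

In $t^\alpha\mathcal R$ we have $\partial t^{\alpha+j}=(\alpha+j)t^{\alpha+j-1}$. If $\alpha$ is non-Liouville, termwise integration preserves convergence on open annuli, and at most one term cannot be integrated. So $\dim H^1(t^\alpha\mathcal R)\le1$. Since $H^1$ is right exact, $H^1(\mathcal M^0)$ is finite-dimensional. ∎

**Lemma 6.** *A coherent $\mathcal D$-module $\mathcal F$ that is a convergent isocrystal on a dense open of $\mathfrak X$ is holonomic.*

*Proof.* We use (F3). For $q\ne1$, the coherent right module $\mathcal Ext^q(\mathcal F,\mathcal D)$ is supported at finitely many closed points. For $q=0$ it embeds locally in a free $\mathcal D$-module, which has no nonzero section with such support. So it vanishes.

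Now fix a closed point $x$ with parameter $t$. Put $D=\mathcal D_x$ and $\delta=D/tD$. Take a resolution $P_\bullet$ of $\mathcal F_x$ by finitely generated projectives, of minimal length $d$.

Suppose that $d\ge2$. The module
$$Q=\operatorname{Ext}^d_D(\mathcal F_x,D)=\operatorname{coker}(P_{d-1}^*\to P_d^*)$$
is nonzero, since otherwise $P_d\to P_{d-1}$ would split and the resolution could be shortened. By Berthelot–Kashiwara, $Q$ is a sum of copies of $\delta$. Hence
$$0\ne\operatorname{Hom}_D(Q,\delta)=\ker(\delta\otimes_D P_d\to\delta\otimes_D P_{d-1})=\operatorname{Tor}^D_d(\delta,\mathcal F_x).$$
This is impossible, because $\delta$ has the free resolution $0\to D\xrightarrow{\,t\,}D\to\delta\to0$. So $d\le1$, and $\mathcal Ext^q(\mathcal F,\mathcal D)=0$ for $q\ge2$. ∎

*Proof of Theorem 1.* Let $\mathcal H=\mathcal H^q\mathcal G$. Suppose first that no extension of $K$ is needed.

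Outside $T$ we have $\mathcal D({}^\dagger T)=\mathcal D$, so $\mathcal H$ is $\mathcal D$-coherent there. Near each point of $T$ it is $\mathcal D$-coherent by Lemma 5 and Theorem 2. It is a convergent isocrystal on $\mathfrak U\setminus T$, so it is holonomic by Lemma 6.

In general, let $g:\mathfrak X_1\to\mathfrak X$ be the base change to the finite extension $K_1$ in the hypothesis. We have just shown that $g^*\mathcal H$ is holonomic over $\mathcal D^\dagger_{\mathfrak X_1,\mathbb Q}$. Moreover,
$$g_*\mathcal D^\dagger_{\mathfrak X_1,\mathbb Q}=K_1\otimes_K\mathcal D,\qquad g_*g^*\mathcal H=K_1\otimes_K\mathcal H.$$
Over the preimage of an affine open, $g^*\mathcal H$ has a finite presentation by Theorem A. This presentation stays exact under $g_*$ by Theorem B. So $K_1\otimes_K\mathcal H$ is $\mathcal D$-coherent, and so is its direct summand $\mathcal H$.

Finally, the formation of $\mathcal Ext^i_{\mathcal D}(\mathcal H,\mathcal D)$ commutes with the faithfully flat extension $K\to K_1$. These sheaves therefore vanish for $i\ne1$, and $\mathcal H$ is holonomic. ∎
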